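\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of Brendle's theorem]{A short proof of Brendle's theorem on Einstein manifolds with nonnegative isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Positivity of curvature often forces an Einstein metric to be locally symmetric. S.~Tachibana \cite{Tachibana} proved this for compact Einstein manifolds with nonnegative curvature operator, by integrating the Bochner formula for the curvature tensor. The same method has been applied under weaker conditions on the eigenvalues of the curvature operator by P.~Petersen and M.~Wink \cite{Petersen-Wink}, and recently by X.~Li and P.~Petersen \cite{Li-Petersen}.

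This paper concerns the isotropic curvature of M.~Micallef and J.D.~Moore \cite{Micallef-Moore}. Given a curvature tensor $R$ and an orthonormal four-frame $e = \{e_1,e_2,e_3,e_4\}$, we put
\begin{align*}
R[e] &= R(e_1,e_3,e_1,e_3) + R(e_1,e_4,e_1,e_4) \\
&+ R(e_2,e_3,e_2,e_3) + R(e_2,e_4,e_2,e_4) - 2 \, R(e_1,e_2,e_3,e_4).
\end{align*}
The isotropic curvature of $R$ is called nonnegative if $R[e] \geq 0$ for every $e$, and positive if $R[e] > 0$ for every $e$. We give a short and self-contained proof of the following theorem. Its four-dimensional case goes back to M.~Micallef and M.~Wang \cite{Micallef-Wang}.

\begin{theorem}[S.~Brendle \cite{Brendle1}]
\label{main.theorem}
A compact Einstein manifold of dimension $n \geq 4$ is locally symmetric if its isotropic curvature is nonnegative, and has constant sectional curvature if its isotropic curvature is positive.
\end{theorem}

The only earlier proof of the full statement that we know is the one in \cite{Brendle1}. It splits the problem into cases by means of de Rham's theorem and Berger's classification of holonomy groups. The cases are then settled using the degenerate strong maximum principle of \cite{Brendle-Schoen2}, a theorem of Goldberg and Kobayashi on K\"ahler-Einstein manifolds, two theorems of Alekseevskii, and a separate rigidity theorem for quaternionic-K\"ahler manifolds. None of these is needed here. We show instead that the curvature term in the Bochner formula has the right sign at each point.

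Here is the argument in outline. Normalize the metric so that $\Ric = (n-1) \, g$, and let $W$ be the Weyl tensor. The Bochner formula gives
\[\int_M |DW|^2 = \int_M \big ( \langle Q(W),W \rangle - 2(n-1) \, |W|^2 \big ),\]
where $Q$ is Hamilton's quadratic map. The Weyl tensors permitted by the curvature assumption form a compact set, and we maximize $\langle Q(W),W \rangle / |W|^2$ over this set. If the maximum exceeded some number $\mu > 2(n-1)$, then a small step in the direction $Q(W) - \mu W$ would stay in the set and increase the quotient. Hence, the integrand on the right is nonpositive, and $W$ is parallel.

This pointwise inequality (Proposition \ref{cubic}) appears to be new. It rests on two known facts. The step stays in the set by an algebraic result of S.~Brendle and R.~Schoen \cite{Brendle-Schoen1} and H.~Nguyen \cite{Nguyen}, which is also used in \cite{Brendle1}; we include B.~Wilking's short proof \cite{Wilking}. The step increases the quotient because $Q$ is a gradient vector field (see \cite{Bohm-Wilking}).

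The closest earlier argument is due to T.~Richard and H.~Seshadri (\cite{Richard-Seshadri}, Proposition 4.3). In order to restrict the cones preserved by the ODE $\frac{d}{dt} R = Q(R)$, they compare the blow-up times of the scalar part and the Weyl part of a solution. Their $W$ comes from a symmetric space, so $Q(W)$ is a multiple of $W$. Proposition \ref{cubic} can be viewed as a variational form of this comparison which applies to every $W$. The underlying monotonicity of the quotient is the one in H.~Levine's concavity method for blow-up \cite{Levine}.

\section{Preliminary results}

The results of this section are known; we prove them so that the paper can be read on its own. Let $n \geq 4$. We use components with respect to an orthonormal basis and sum over repeated indices. Algebraic curvature tensors on $\mathbb{R}^n$ are characterized by $R_{ijkl} = -R_{jikl} = R_{klij}$ and the first Bianchi identity, which we write as
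\begin{equation}
\label{bianchi}
R_{ijpq} = R_{ipjq} - R_{iqjp}.
\end{equation}
We put $\langle R,S \rangle = R_{ijkl} \, S_{ijkl}$ and $\Ric(R)_{ik} = R_{ijkj}$. A \emph{Weyl tensor} is an algebraic curvature tensor $W$ with $\Ric(W) = 0$. The curvature tensor of the unit sphere is $I_{ijkl} = \delta_{ik} \, \delta_{jl} - \delta_{il} \, \delta_{jk}$; note that $I[e] = 4$ for every $e$. Following R.~Hamilton \cite{Hamilton}, we set
\[Q(R)_{ijkl} = R_{ijpq} \, R_{klpq} + 2 \, R_{ipkq} \, R_{jplq} - 2 \, R_{iplq} \, R_{jpkq}.\]

\begin{lemma}[cf. \cite{Bohm-Wilking}, \cite{Hamilton}]
\label{identities}
Let $R,S$ be algebraic curvature tensors, and let $W$ be a Weyl tensor. Then:
\begin{itemize}
\item[(i)] $Q(W)$ is a Weyl tensor.
\item[(ii)] $Q(aI + W) = 2(n-1) \, a^2 \, I + Q(W)$ for all $a \in \mathbb{R}$.
\item[(iii)] $\frac{d}{dt} \langle Q(R+tS),R+tS \rangle \big |_{t=0} = 3 \, \langle Q(R),S \rangle$.
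\end{itemize}
\end{lemma}

\textbf{Proof.}
(i) The first two symmetries are clear from the definition of $Q$. Put $B_{ijkl} = W_{ipjq} \, W_{kplq}$. By (\ref{bianchi}),
\[Q(W)_{ijkl} = 2 \, (B_{ijkl} - B_{iljk}) + 2 \, (B_{ikjl} - B_{ijlk}),\]
and the cyclic sum of each bracket over $j,k,l$ is zero. Using (\ref{bianchi}) again, we find
\[2 \, W_{ipjq} \, W_{jpkq} = (W_{ipjq} - W_{ijpq}) \, W_{jpkq} = W_{iqjp} \, W_{kqjp}.\]
Since $W_{jpjq} = 0$, this gives $Q(W)_{ijkj} = 0$.

(ii) We have
\[I_{ijpq} \, S_{klpq} = 2 \, S_{ijkl}, \qquad I_{ipkq} \, S_{jplq} = \delta_{ik} \, \Ric(S)_{jl} + S_{iljk}.\]
Taking $S = I$ yields $Q(I) = 2(n-1) \, I$. Taking $S = W$ shows that the mixed terms in $Q(aI+W)$ add up to $4a \, (W_{ijkl} + W_{iljk} + W_{iklj}) = 0$.

(iii) Consider the symmetric $n^2 \times n^2$ matrices $\check{R}_{(ij),(kl)} = R_{ijkl}$ and $\hat{R}_{(ik),(jl)} = R_{ijkl}$. The definition of $Q$ gives
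\[\langle Q(R),S \rangle = \tr(\check{R}^2 \check{S}) + 4 \, \tr(\hat{R}^2 \hat{S}).\]
In particular, $\langle Q(R),R \rangle = \tr(\check{R}^3) + 4 \, \tr(\hat{R}^3)$, and (iii) follows by differentiation. \\

\begin{proposition}[cf. \cite{Hamilton}, Lemma 7.2]
\label{bochner}
The curvature tensor of a metric with $\Ric = \rho \, g$ satisfies $\Delta R = 2\rho \, R - Q(R)$.
\end{proposition}

\textbf{Proof.}
The second Bianchi identity gives $D_p R_{pjkl} = 0$ and
\[\Delta R_{ijkl} = D_p D_i R_{pjkl} - D_p D_j R_{pikl}.\]
Commuting the derivatives, we obtain
\[D_p D_i R_{pjkl} = \rho \, R_{ijkl} - R_{ipjq} \, R_{klpq} - R_{ipkq} \, R_{jplq} + R_{iplq} \, R_{jpkq}.\]
Now subtract the same identity with $i$ and $j$ interchanged, and use (\ref{bianchi}). \\

\begin{proposition}[\cite{Brendle-Schoen1}, \cite{Nguyen}]
\label{boundary}
If the algebraic curvature tensor $R$ has nonnegative isotropic curvature and $R[e] = 0$, then $Q(R)[e] \geq 0$.
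\end{proposition}

\textbf{Proof.}
We follow Wilking \cite{Wilking}. Equip the complex $n \times n$ matrices with the Hermitian product $(A,B) = A_{ij} \, \bar{B}_{ij}$, and let $R$ act on them by $(RA)_{ij} = R_{ijkl} \, A_{kl}$. This operator is self-adjoint, commutes with complex conjugation, and takes values in the space $\mathfrak{so}(n,\mathbb{C})$ of skew-symmetric matrices.

Put $z = e_1 + ie_2$, $w = e_3 + ie_4$, and $\varphi = z \wedge w = zw^T - wz^T$. The first Bianchi identity gives $(R\varphi,\varphi) = 4 \, R[e]$. The complex plane spanned by $z,w$ is isotropic, meaning that the bilinear form $x^T y$ vanishes on it. Conversely, in any isotropic plane, two Hermitian-orthogonal vectors of length $\sqrt{2}$ arise in this way from an orthonormal four-frame. Hence, $(R(x \wedge y),x \wedge y) \geq 0$ whenever $x,y$ span an isotropic plane.

Let $A \in \mathfrak{so}(n,\mathbb{C})$. For $t \in \mathbb{C}$, the matrix $\exp(-tA)$ preserves the form $x^T y$. Therefore, the holomorphic curve
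\[\varphi_t = \exp(-tA) z \wedge \exp(-tA) w = \exp(-tA) \, \varphi \, \exp(tA)\]
satisfies $(R\varphi_t,\varphi_t) \geq 0$, with equality at $t = 0$. It follows that
\[0 \leq \frac{\partial^2}{\partial t \, \partial \bar{t}} \, (R\varphi_t,\varphi_t) \Big |_{t=0} = (RLA,LA),\]
where $L$ is the endomorphism $A \mapsto \varphi A - A \varphi$ of $\mathfrak{so}(n,\mathbb{C})$. Thus, $R$ is nonnegative on the image of $L$. Since $L^* A = A \bar{\varphi} - \bar{\varphi} A$, conjugation shows that $R$ is nonnegative on the image of $L^*$ as well. Consequently, $LRL^*$ has an orthonormal eigenbasis $\psi_\alpha$ with eigenvalues $h_\alpha \geq 0$. If $h_\alpha \neq 0$, then $\psi_\alpha$ lies in the image of $L$. This implies
\[\tr(RLRL^*) = \sum_\alpha h_\alpha \, (R\psi_\alpha,\psi_\alpha) \geq 0.\]

To relate this trace to $Q(R)$, let $P$ be the map $A \mapsto \varphi A$ on all complex matrices. For skew-symmetric $A$, the skew-symmetric part of $PA$ is $\frac{1}{2} \, LA$. Hence,
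\[\tr(RLRL^*) = 4 \, \tr(RPRP^*) = 4 \, R_{kqip} \, \varphi_{ij} \, R_{jplq} \, \bar{\varphi}_{kl}.\]
Comparing with the definition of $Q$, we conclude that
\[4 \, Q(R)[e] = Q(R)_{ijkl} \, \varphi_{ij} \, \bar{\varphi}_{kl} = (R\varphi,R\varphi) + \tr(RLRL^*) \geq 0.\]
(The first equality uses the Bianchi identity for $Q(R)$. Its proof in Lemma \ref{identities} (i) applies to every algebraic curvature tensor.) \\

\section{A cubic inequality for Weyl tensors}

Let $\mathcal{K}$ be the set of all Weyl tensors $W$ on $\mathbb{R}^n$ for which $I + W$ has nonnegative isotropic curvature.

\begin{lemma}[cf. \cite{Micallef-Wang}, Proposition 2.5]
\label{compact}
If $R$ has nonnegative isotropic curvature and $\Ric(R)_{ik} = \rho \, \delta_{ik}$, then every sectional curvature $\sigma$ of $R$ satisfies $-(n-3) \, \rho \leq \sigma \leq \rho$. In particular, $\mathcal{K}$ is compact.
\end{lemma}

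\textbf{Proof.}
Fix an orthonormal basis, and let $\sigma_{ij}$ be the sectional curvature of the plane spanned by $e_i,e_j$. Adding the inequalities for the two frames $\{e_1,e_2,e_k,\pm e_l\}$ gives
\[(\sigma_{1k} + \sigma_{2k}) + (\sigma_{1l} + \sigma_{2l}) \geq 0\]
for $3 \leq k < l \leq n$. Summing over these pairs, we obtain
\[0 \leq \sum_{k=3}^n (\sigma_{1k} + \sigma_{2k}) = 2\rho - 2\sigma_{12}.\]
Thus, all sectional curvatures are at most $\rho$, and so $\sigma_{12} = \rho - \sum_{k=3}^n \sigma_{1k} \geq -(n-3) \, \rho$. By polarization, a bound on the sectional curvatures is a bound on $R$. Hence, the closed set $\mathcal{K}$ is bounded. \\

\begin{proposition}
\label{cubic}
Every $W \in \mathcal{K}$ satisfies $\langle Q(W),W \rangle \leq 2(n-1) \, |W|^2$.
\end{proposition}

\textbf{Proof.}
The quotient $\langle Q(W),W \rangle / |W|^2$ is homogeneous of degree one, so it extends continuously by $0$ to the origin. By Lemma \ref{compact}, it attains its maximum $\lambda$ over $\mathcal{K}$ at some tensor $W$. Suppose that $\lambda > 2(n-1)$. Then $W \neq 0$, and
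\[Q(W) = \lambda W + N, \qquad \langle N,W \rangle = 0.\]
Choose $\mu$ with $2(n-1) < \mu < \lambda$, and put
\[S = Q(W) - \mu W = (\lambda - \mu) \, W + N.\]
By Lemma \ref{identities} (i), $S$ is a Weyl tensor.

We claim that $W + tS \in \mathcal{K}$ for all small $t \geq 0$. Let $e$ be a frame with $(I+W)[e] = 0$, so that $W[e] = -4$. Lemma \ref{identities} (ii) and Proposition \ref{boundary} give
\[S[e] = Q(I+W)[e] - 8(n-1) + 4\mu > 0.\]
Therefore, $(I+W)[e]$ has a positive lower bound on the compact set of frames with $S[e] \leq 0$. On all other frames, $(I+W+tS)[e] \geq 0$ for every $t \geq 0$. This proves the claim.

By the definition of $\lambda$, the function
\[t \mapsto \langle Q(W+tS),W+tS \rangle - \lambda \, |W+tS|^2\]
vanishes at $t = 0$ and is nonpositive for small $t \geq 0$. However, by Lemma \ref{identities} (iii), its derivative at $t = 0$ equals
\begin{align}
\label{derivative}
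\langle 3 \, Q(W) - 2\lambda W,S \rangle
&= \langle \lambda W + 3N,(\lambda-\mu) \, W + N \rangle \\
&= \lambda \, (\lambda - \mu) \, |W|^2 + 3 \, |N|^2 > 0. \notag
\end{align}
This contradiction shows that $\lambda \leq 2(n-1)$. \\

\section{Proof of the main theorem}

\textbf{Proof of Theorem \ref{main.theorem}.}
Suppose that $(M,g)$ is compact, has nonnegative isotropic curvature, and satisfies $\Ric = \rho \, g$. Lemma \ref{compact} shows that $\rho \geq 0$, and that $(M,g)$ is flat if $\rho = 0$. We may therefore scale the metric so that $\rho = n-1$. Then $R = I + W$, where $I$ is parallel and $W \in \mathcal{K}$ at each point. By Proposition \ref{bochner} and Lemma \ref{identities} (ii),
\begin{equation}
\label{pde}
\Delta W = 2(n-1) \, W - Q(W).
\end{equation}
We pair this equation with $W$, integrate by parts, and apply Proposition \ref{cubic}:
\begin{equation}
\label{integral}
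\int_M |DW|^2 = \int_M \big ( \langle Q(W),W \rangle - 2(n-1) \, |W|^2 \big ) \leq 0.
\end{equation}
Hence, $DR = DW = 0$, and $(M,g)$ is locally symmetric.

Now assume that the isotropic curvature is positive, and fix a point of $M$. Since the set of four-frames is compact, we have $sW \in \mathcal{K}$ for some $s > 1$. Since $W$ is parallel, (\ref{pde}) gives $Q(W) = 2(n-1) \, W$. Proposition \ref{cubic}, applied to $sW$, now yields $s^3 \, |W|^2 \leq s^2 \, |W|^2$. Thus, $W = 0$, and $(M,g)$ has constant sectional curvature. \\

We close by noting that the argument applies to other curvature conditions. Brendle \cite{Brendle2} extended the constant curvature statement in Theorem \ref{main.theorem} to Einstein manifolds whose curvature lies in the interior of a suitable convex invariant cone. The next result covers the boundary, and does not require convexity.

\begin{theorem}
Let $C$ be a closed, $O(n)$-invariant cone of algebraic curvature tensors which is preserved by the ODE $\frac{d}{dt} R = Q(R)$ and contains no nonzero Weyl tensor. If a compact Einstein manifold with positive scalar curvature has its curvature tensor in $C$ at each point, then it is locally symmetric.
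\end{theorem}

\textbf{Proof.}
Let $\mathcal{K}_C$ be the closed set of Weyl tensors $W$ with $I + W \in C$. If $W_k \in \mathcal{K}_C$ and $|W_k| \to \infty$, then a subsequence of $(I+W_k)/|W_k|$ converges to a nonzero Weyl tensor in $C$. Hence, $\mathcal{K}_C$ is compact.

Let $W \in \mathcal{K}_C$. By Lemma \ref{identities}, the solution of the ODE starting at $I + W$ has the form $a(t) \, I + W(t)$, where $a' = 2(n-1) \, a^2$ and $W' = Q(W)$. Thus, $W(t)/a(t)$ is a curve in $\mathcal{K}_C$ with initial velocity $S = Q(W) - 2(n-1) \, W$. Using this curve in place of $W + tS$, and (\ref{derivative}) with $\mu = 2(n-1)$, we obtain Proposition \ref{cubic} for $\mathcal{K}_C$. After scaling the metric, (\ref{integral}) gives $DR = 0$. \\

\end{document}
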